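\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\e}{{\rm e}}
\newcommand{\df}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\den}{Den}
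\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{On quantum modular forms of weights close to the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic functions $f$ on $\Q$ for which
$$ h(x)=f(x)-|x|^{-k}f(-1/x) $$
is H\"older continuous away from $0$. We determine the distribution of the values
$\{f(a/q) : 1\leq a<q,\ (a,q)=1\}$ when $q\to\infty$ and the weight $k$ tends to a point of the
imaginary axis. There is no average over $q$, and no relation is imposed between $q$ and $k$.
The values behave like $\int_0^{\log q}\e^{kt}\df X_t$, where $X$ is a Brownian motion or a stable
process, according to the growth of $h$ at $0$. This covers purely imaginary weights, and describes
how the limit laws of Bettin and Drappeau for $\Re(k)\neq0$ turn into the universal laws of weight zero.

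We deduce that the limit laws of the generalized cotangent sums $c_a$, multiplied by $|1+a|$, tend to the
standard Cauchy law as $a\to-1$ on the real line, which answers a question of Bettin and Drappeau.
We also obtain a Gaussian law for additive twists of cusp form $L$-functions, uniformly near the
critical line.
\end{abstract}

\maketitle

\section{Introduction}

A quantum modular form (QMF), in the sense of Zagier~\cite{Zagier}, is a function on the rationals whose
failure to be modular is more regular than the function itself. We work with the full modular group. A QMF of weight
$k\in\CC$ will be a function $f:\Q\smallsetminus\{0\}\to\CC$ such that
\begin{equation}\label{qmf}
 f(x+1)=f(x)\quad (x\notin[-1,0]),\qquad f(x)-|x|^{-k}f(-1/x)=h(x)\quad(0<|x|\leq1),
\end{equation}
where the \emph{period function} $h$ extends continuously to $[-1,1]\smallsetminus\{0\}$. We are interested in
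the distribution of $f(x)$ when $x$ is chosen uniformly in
$$ \Omega_q:=\{a/q : 1\leq a<q,\ (a,q)=1\}, $$
and we write $\E_q$ for the corresponding mean.

Two cases are understood. If $\Re(k)\neq0$, Bettin and Drappeau~\cite{BD} showed that $f(x)$ (for $\Re(k)<0$) or
$q^{-k}f(x)$ (for $\Re(k)>0$) has a limiting distribution as $q\to\infty$. This distribution is governed by the first or by the last few
partial quotients of $x$, and it depends on the whole function $h$. If $k=0$, all the partial quotients
contribute and the limit is a Gaussian or a stable law. With an additional average over $q$ this is the
subject of~\cite{Vardi,BV,BD22,BDL}. The average was recently removed by Kim and Lee~\cite{KL} for Lipschitz
costs and for modular symbols, and by El-Baz, Str\"ombergsson and Wu~\cite{ESW} for Dedekind sums.

This leaves two problems, both raised in the introduction of~\cite{BD}. The first is to treat the other
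weights with $\Re(k)=0$. The second, stated there for cotangent sums, is to decide whether the laws of
weight zero are limits of the laws of non-zero weight. In this paper we solve both by a single
asymptotic formula, which is uniform in the weight and in the denominator.

Throughout, $q$, $k$, $f$ and $h$ are terms of sequences whose index we do not display, and we assume
\begin{equation}\label{regime}
 q\to\infty,\qquad k\to i\tau\quad(\tau\in\R),\qquad f(\pm1)=O(1).
\end{equation}
The two limits may be taken at any relative speed. We put
$$ M:=\max(1,q^{\Re(k)}),\qquad \Lambda:=\min(\log q,|\Re(k)|^{-1}),\qquad \e_z(w):=\exp(i\Re(zw)). $$
Thus $\Lambda\to\infty$, and $\int_0^{\log q}|\e^{kt}|^p\df t\asymp_p M^p\Lambda$ for all $p>0$. Our theorems state
that, for a suitable index $\alpha$, drift $\mu$ and exponent $\psi:\CC\to\R_{\geq0}$,
\begin{equation}\label{main}
 \E_q\,\e_z\bigg(\frac{f(x)-\mu\int_0^{\log q}\e^{kt}\df t}{M\Lambda^{1/\alpha}}\bigg)
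 =\exp\bigg(-\frac1\Lambda\int_0^{\log q}\psi\Big(\frac{z\e^{kt}}M\Big)\df t\bigg)+o(1)
\end{equation}
uniformly for $z$ in compact subsets of $\CC$. In other words, $f(x)$ is asymptotically distributed like
$\int_0^{\log q}\e^{kt}\df X_t$, where $X$ is the L\'evy process with drift $\mu$ and exponent $\psi$.

\subsection{Period functions of moderate growth}

We call $h$ \emph{mild} if there are constants $C>0$, $\beta\in(0,1]$ and $\delta\in(0,1/2)$ such that
\begin{equation}\label{mild}
 |h(\pm1/t)|\leq Ct^\delta,\qquad |h(\pm1/t)-h(\pm1/t')|\leq C|t-t'|^\beta\qquad(t,t'\geq1,\ |t-t'|\leq1).
\end{equation}
For a sequence of functions, the constants are required to be uniform. We let
$$ \mu(h):=\frac6{\pi^2}\int_{-1}^1\frac{h(x)}{1+|x|}\df x. $$

\begin{theorem}\label{gauss}
Assume~\eqref{qmf} and~\eqref{regime}, and suppose that $h$ is mild and converges pointwise to a function $h_\infty$. Then~\eqref{main}
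holds with $\alpha=2$, $\mu=\mu(h)$ and $\psi=Q/2$, where $Q$ is a non-negative quadratic form on $\CC\simeq\R^2$
which depends only on $\tau$ and $h_\infty$. If $\tau\neq0$, then $Q(z)$ is a multiple of $|z|^2$.

If moreover $h_\infty$ is the period function of a QMF $f_\infty$ of weight $i\tau$, then $Q=0$ if and only if
$f_\infty(x)-\mu(h_\infty)\int_0^{\log\den(x)}\e^{i\tau t}\df t$ is bounded on $\Q\cap(0,1)$.
\end{theorem}

The form $Q$ is given by~\eqref{defQ} below. For a fixed imaginary weight we obtain a dichotomy.

\begin{corollary}
Let $f$ be a QMF of weight $i\tau\neq0$ with a mild period function. Then either $f$ is bounded on $\Q\cap(0,1)$, or
the multiset $\{f(x)/\sqrt{\log q}:x\in\Omega_q\}$ becomes distributed, as $q\to\infty$, according to a
non-degenerate, rotation invariant Gaussian law.
\end{corollary}

\subsection{Period functions with a strong singularity}

When $h$ is not square integrable, the largest partial quotients dominate, and $\psi$ depends only on the leading term of
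$h$ at $0$.

\begin{theorem}\label{stable}
Assume~\eqref{qmf} and~\eqref{regime}, fix $\alpha\in[1,2)$, and suppose that
$$ h(x)=c\sgn(x)|x|^{-1/\alpha}+h_1(x), $$
where $c=O(1)$ and $h_1$ is mild. Then~\eqref{main} holds with $\mu=\mu(h_1)$ and
$$ \psi(w)=C_\alpha|\Re(cw)|^\alpha,\qquad C_\alpha:=\frac{12}{\pi^2}\int_0^\infty\frac{1-\cos(u^{1/\alpha})}{u^2}\df u. $$
In particular, $C_1=6/\pi$.
\end{theorem}

Since the theorems are uniform, we may let $q\to\infty$ first. For $\Re(k)\neq0$, let $\nu_k$ be the limiting
distribution of $f(x)$ if $\Re(k)<0$, and of $q^{-k}f(x)$ if $\Re(k)>0$. Under our hypotheses it exists
by~\cite[Theorems~1.3 and~1.7]{BD}. Let $k'$ be the one of $\pm k$ which has negative real part.

\begin{corollary}\label{limits}
Let $k\to i\tau$ with $\Re(k)\neq0$, and let $f,h,\alpha,\mu,\psi$ be as in Theorem~\ref{gauss} or Theorem~\ref{stable}. Then,
uniformly for $z$ in compact sets,
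$$ \int_\CC\e_z\big(|\Re(k)|^{1/\alpha}(w+\mu/k')\big)\df\nu_k(w)
 =\exp\bigg(-|\Re(k)|\int_0^\infty\psi(z\e^{k't})\df t\bigg)+o(1). $$
\end{corollary}

\subsection{Applications}

\subsubsection{Generalized cotangent sums}

For $a\in\CC$ and $(b,q)=1$ let
$$ c_a\Big(\frac bq\Big):=q^a\sum_{m=1}^{q-1}\cot\Big(\frac{\pi mb}q\Big)\zeta\Big(-a,\frac mq\Big), $$
where $\zeta(s,x)$ is the Hurwitz zeta function. These sums were studied in~\cite{BC}. Up to a simple correction they
are QMF of weight $k=1+a$, and $c_{-1}$ is $2\pi$ times the Dedekind sum. For $\Re(a)\neq-1$, let $\lambda_a$ be the
limiting distribution found in~\cite{BD}: that of $c_a(x)$ if $\Re(a)<-1$, and that of $q^{-1-a}c_a(x)$ if $\Re(a)>-1$.

\begin{corollary}\label{cot}
Let $q\to\infty$, let $a$ be bounded with $\Re(a)\to-1$, and put $k=1+a$. Then, uniformly for $z$ in compact sets,
\begin{equation}\label{cotmain}
 \E_q\,\e_z\Big(\frac{c_a(x)}{M\Lambda}\Big)
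 =\exp\bigg(-\frac6{\pi^2M\Lambda}\int_0^{\log q}\big|\Re\big(z\zeta(1-a)\e^{kt}\big)\big|\df t\bigg)+o(1).
\end{equation}
In particular, the following statements hold.
\begin{enumerate}
\item If $a\to-1$ through real values and $q\to\infty$, then $\frac k{q^k-1}c_a(x)$ tends to the standard Cauchy law.
For $k=0$ the factor is read as $1/\log q$.
\item As $a\to-1$ through real values, from either side,
$$ \lambda_a\big((-\infty,t/|1+a|\,]\big)\to\frac12+\frac{\arctan t}\pi\qquad\text{uniformly for }t\in\R. $$
\item Fix $|\vartheta|<\pi/2$ and let $1+a=\pm r\e^{i\vartheta}$ with $r\to0^+$. Then the image of $\lambda_a$ by $w\mapsto rw$ tends to
the law with characteristic function $\exp\big(-\int_0^\infty|\Re(z\exp(-t\e^{i\vartheta}))|\df t\big)$.
\item If $a\neq-1$ is fixed with $\Re(a)=-1$, then $c_a(x)/\log q$ tends to the law on $\CC$ with density
$$ \frac\gamma{2\pi(\gamma^2+|w|^2)^{3/2}},\qquad \gamma:=\frac{12}{\pi^3}|\zeta(1-a)|. $$
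\end{enumerate}
\end{corollary}

Statement (2) is a positive answer to the question asked in~\cite{BD}. Statement (3) shows that the answer
changes with the direction of approach: the limit is supported on $\R$ only when $\vartheta=0$. The case $a=-1$ of (1) is the
theorem of~\cite{ESW}. With (4), the limit law of $c_a$ at a fixed denominator is now known for every $a\in\CC$.

\subsubsection{Eichler integrals of fractional order}

Let $g(z)=\sum_{n\geq1}\lambda(n)n^{(\ell-1)/2}\e^{2\pi inz}$ be a non-zero cusp form of weight $\ell$ for $\SL(2,\Z)$. For $x\in\Q$ the series
$$ L(g,x,s):=\sum_{n\geq1}\lambda(n)\e^{2\pi inx}n^{-s} $$
continues to an entire function of $s$, and at $s=(\ell-1)/2$ it is the Eichler integral of $g$. At $s=1/2$ it
obeys a Gaussian law on average over $q$, by work of Nordentoft~\cite{Nordentoft}; for forms of weight two see~\cite{PR,KL}.
Let $\rho_g>0$ be the residue at $s=1$ of the Rankin--Selberg series $\sum_n|\lambda(n)|^2n^{-s}$.

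\begin{corollary}\label{eichler}
Let $q\to\infty$ and let $s$ be bounded with $\Re(s)\to1/2$. Then the multiset
$$ \bigg\{\Big(\rho_g\int_1^{q^2}u^{-2\Re(s)}\df u\Big)^{-1/2}L(g,x,s) : x\in\Omega_q\bigg\} $$
becomes distributed according to the law on $\CC$ with density $\pi^{-1}\e^{-|w|^2}$.
\end{corollary}

\subsection{Method and scope}

We cut the continued fraction of $a/q$ in the middle, and read the second half as the beginning of the expansion of
$\bar a/q$. The asymptotic independence of the two halves is not ours: we quote it from~\cite{KL} as Theorem~\ref{KLthm}.
The use of two cutoffs and of a coupling with a real number also follows~\cite{KL}, and a similar strategy is used in~\cite{ESW}.
Theorem~\ref{KLthm} rests on a flattening theorem of Zhang~\cite{Zhang}. It is not needed when
$|\Re(k)|\log q\to\infty$, so that Corollary~\ref{limits} and parts (2) and (3) of Corollary~\ref{cot} do not depend on it.

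Our work concerns each half. It is a sum along the continued fraction in which the $j$-th term carries a complex power of the $j$-th denominator. These
factors are random, they may rotate, and their modulus may vary on any scale. We absorb them in a martingale approximation in the manner
of Gordin~\cite{Gordin}, built from a resolvent which stays bounded through the weight $0$. For independent summands with
deterministic real factors, the Gaussian case of Corollary~\ref{limits} corresponds to Gerber's discounted central limit theorem~\cite{Gerber}.

Our results are limited to convergence in distribution. We do not obtain a local limit theorem, or equidistribution in residue classes,
at each large denominator. Such statements depend on the partial quotients in the middle of the expansion, which our argument discards.

\section{Twisted sums along continued fractions}

In this section we prove the analogues of Theorems~\ref{gauss} and~\ref{stable} for a random real number.

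\subsection{Notations}

Let $E:=\{\pm1\}\times[0,1]$. Given $(\eps_0,y_0)\in E$, we pick $x=[0;b_1,b_2,\dots]$ at random with density
$(1+y_0)/(1+xy_0)^2$ on $(0,1)$, and we let
$$ x_j:=[0;b_{j+1},b_{j+2},\dots],\qquad y_j:=\frac1{b_j+y_{j-1}},\qquad \eps_j:=(-1)^j\eps_0,\qquad v_j:=(y_1\cdots y_j)^{-1}. $$
We have $v_{j+1}\geq v_j$, $v_{j+2}\geq2v_j$ and, by induction,
\begin{equation}\label{product}
 (x_0\cdots x_{j-1})^{-1}=v_j\frac{1+x_jy_j}{1+x_0y_0}.
\end{equation}
Let $\cF_j$ be the $\sigma$-algebra generated by $\eps_0,y_0,b_1,\dots,b_j$, and $\E_j$ the conditional expectation given $\cF_j$
(the symbol $\E_q$ is not used in this section). By the Brod\'en--Borel--L\'evy formula~\cite[Chapter~1]{IK}, the conditional density of $x_j$ is
$(1+y_j)/(1+xy_j)^2$. In particular,
\begin{equation}\label{pb}
 \PP(b_{j+1}=b\mid\cF_j)=p_b(y_j),\qquad p_b(y):=\frac{1+y}{(b+y)(b+1+y)}\leq\frac2{b^2}.
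\end{equation}

Unless otherwise stated, $(\eps_0,y_0)=(1,0)$. Then $x$ is uniform on $(0,1)$ and the $v_j$ are the denominators
of its convergents. We also use the \emph{stationary} case, with expectation $\E^*$, in which $(\eps_0,y_0)$ has the law
$\gm$ of density $(2(1+y)\log2)^{-1}$ on each component of $E$. In that case $(\eps_j,x_j,y_j)_{j\geq0}$ is stationary. Moreover
$(y_n,\dots,y_1)$ has the same law as $(x_0,\dots,x_{n-1})$, since both are orbits of the Gauss map started from the
Gauss measure. We write $\gh:=-\E^*\log y_0=\pi^2/(12\log2)$.

In the rest of the section, $s,\omega\in\CC$ and $R',R,\Lambda\in\R$ are terms of sequences with $1\leq R'\leq R$ and
\begin{equation}\label{weights}
 s\to s_\infty\in i\R,\qquad\Lambda\to\infty,\qquad \max_{0\leq t\leq\log R}|\omega\e^{st}|\leq1,\qquad\min(\log R,|\Re(s)|^{-1})\ll\Lambda.
\end{equation}
We assume $|\Re(s)|$ to be as small as needed. Let $n_R$ be the least $n$ with $v_n\geq R$, which is a bounded stopping time.
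From $v_{j+2}\geq2v_j$ we get, for all $p>0$,
\begin{equation}\label{sums}
 \sum_{j<n_R}|\omega v_j^s|^p+\int_0^{\log R}|\omega\e^{st}|^p\df t\ll_p\Lambda.
\end{equation}
By~\eqref{pb}, $\PP(v_{j+1}>KR\mid\cF_j)\ll v_j/(KR)$. Since $\sum_{j<n_R}v_j\leq4R$, it follows that
\begin{equation}\label{over}
 \PP(v_{n_R}>KR)\ll1/K\qquad(K\geq1).
\end{equation}

\subsection{The twisted transfer operator}

Let $\cB$ be the Banach space of $\beta$-H\"older functions on $E$. For $\Re(s)<1$, the formula
$$ P_s\Psi(\eps,y):=\sum_{b\geq1}p_b(y)(b+y)^s\,\Psi\Big(-\eps,\frac1{b+y}\Big) $$
defines a holomorphic family of operators on $\cB$. Writing $\Psi_j:=\Psi(\eps_j,y_j)$, we have
$$ \E_j(v_{j+1}^s\Psi_{j+1})=v_j^s(P_s\Psi)_j. $$
The next lemma is a version of standard facts, see for instance~\cite{BV}.

\begin{lemma}\label{resolvent}
The operators $\cR_sg:=(1-P_s)^{-1}g+\gm(g)/(\gh s)$ on $\cB$ extend holomorphically to a neighborhood of $i\R$. They satisfy
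\begin{equation}\label{poisson}
 (1-P_s)\cR_sg=g-\frac{\gm(g)}\gh\cdot\frac{P_s1-1}s.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in i\R$. Then $P_s$ does not increase the supremum norm. A composition of $n$ maps $y\mapsto1/(b+y)$ has derivative
$O(2^{-n})$, so that $\|P_s^n\Psi\|_\cB\leq O(2^{-\beta n})\|\Psi\|_\cB+O_{n,s}(\|\Psi\|_\infty)$. By Hennion's theorem~\cite{Hennion}, the
essential spectral radius of $P_s$ is less than $1$.

Suppose that $P_s\Psi=\Psi\neq0$. The set where $|\Psi|$ is maximal is closed and stable under all the maps
$(\eps,y)\mapsto(-\eps,1/(b+y))$, and so it is all of $E$. Equality in the triangle inequality then gives
$\Psi(\eps,y)=(b+y)^s\Psi(-\eps,1/(b+y))$ for all $\eps,y,b$. We apply this twice at the fixed point $y=1/(b+y)$, and find
$\xi_b^{2s}=1$ with $\xi_b:=(b+\sqrt{b^2+4})/2$. Since $1<\xi_{b+1}/\xi_b\to1$, we must have $s=0$. Then $\Psi$ is constant on a dense
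subset of $E$, hence constant.

Thus $1-P_s$ is invertible for $s\in i\R\smallsetminus\{0\}$. The eigenvalue $1$ of $P_0$ is isolated, and it is simple because the
powers of $P_0$ are bounded for the supremum norm. Its projector is $g\mapsto\gm(g)$. The perturbed eigenvalue is
$1+s\,\gm(P_0'1)+O(s^2)=1+\gh s+O(s^2)$. Hence $(1-P_s)^{-1}g$ has a simple pole at $0$ with residue $-\gm(g)/\gh$, which proves the first claim.
The identity~\eqref{poisson} follows from the definition.
\end{proof}

\subsection{Approximation by a martingale}

Let $\theta:=2^{-\beta}$. We say that a function $\Theta(\eps,x,y)$ is \emph{admissible}, with constant $A\geq0$ and
majorant $N:\Z_{\geq1}\to\R_{\geq0}$, if
\begin{enumerate}
\item[(a)] $\|\Theta(\cdot,x,\cdot)\|_\cB\leq N(b)$, where $b$ denotes the first partial quotient of $x$;
\item[(b)] $|\Theta(\eps,x,y)-\Theta(\eps,x',y)|\leq A\theta^m$ if $x$ and $x'$ share their first $m\geq1$ partial quotients;
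\item[(c)] $\|N\|:=(\sum_bN(b)^2b^{-2})^{1/2}<\infty$.
\end{enumerate}
We write $\Theta_j:=\Theta(\eps_j,x_j,y_j)$, $\mu(\Theta):=\E^*(\Theta_0)/\gh$ and
$$ S_R(\Theta):=\omega\sum_{j<n_R}v_j^s\Theta_j-\mu(\Theta)\,\omega\int_0^{\log R}\e^{st}\df t. $$
If $\Theta$ is odd in $\eps$, we use the same notation with $\mu(\Theta)=0$ even when (c) fails.

Given an admissible $\Theta$, let
$$ g(\eps,y):=\int_0^1\Theta(\eps,x,y)\frac{1+y}{(1+xy)^2}\df x,\qquad\Psi:=\cR_sg,\qquad
 Z_j:=\omega v_j^s\Theta_j-\mu(\Theta)\,\omega\int_{\log v_j}^{\log v_{j+1}}\e^{st}\df t. $$
We have $\gm(g)=\gh\mu(\Theta)$ and $|\mu(\Theta)|+\|\Psi\|_\cB\ll\|N\|$. The last integral equals $v_j^s((b_{j+1}+y_j)^s-1)/s$, and so~\eqref{poisson} gives
$\E_jZ_j=\omega v_j^s(\Psi-P_s\Psi)_j$. We define the martingale differences
\begin{equation}\label{defD}
 D_{j+1}:=\sum_{i=0}^j(\E_{j+1}-\E_j)Z_i+\omega v_{j+1}^s\Psi_{j+1}-\omega v_j^s(P_s\Psi)_j.
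\end{equation}
Telescoping, we find for all $n\geq0$
\begin{equation}\label{tele}
 \sum_{j<n}D_{j+1}=\sum_{i<n}\E_nZ_i+\omega v_n^s\Psi_n-\omega\Psi_0.
\end{equation}
Also, by (b),
\begin{equation}\label{past}
 |\E_jZ_i-Z_i|+|(\E_{j+1}-\E_j)Z_i|\leq2A\theta^{j-i}|\omega v_i^s|\qquad(i<j).
\end{equation}

\begin{lemma}\label{mart}
If $\Theta$ is admissible, then
$$ \Big\|S_R(\Theta)-\sum_{j<n_R}D_{j+1}\Big\|_{L^2}\ll A+\|N\|,\qquad \|S_R(\Theta)\|_{L^2}\ll(A+\|N\|)\sqrt\Lambda. $$
\end{lemma}

\begin{proof}
Let $n=n_R$. We have $S_R(\Theta)=\sum_{j<n}Z_j+\mu(\Theta)\omega\int_{\log R}^{\log v_n}\e^{st}\df t$. By~\eqref{weights},
\eqref{tele} and~\eqref{past}, the difference in the first claim is $O(A+\|N\|(v_n/R)^{1/8})$, and we conclude by~\eqref{over}.
Next, by~\eqref{pb}, \eqref{past} and the Cauchy--Schwarz inequality,
$$ \E_j|D_{j+1}|^2\ll\|N\|^2|\omega v_j^s|^2+A^2\sum_{i<j}\theta^{j-i}|\omega v_i^s|^2. $$
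The event $\{j<n\}$ is in $\cF_j$. The second claim therefore follows from orthogonality and~\eqref{sums}.
\end{proof}

Applying this bound to other exponents, we obtain a law of large numbers. For a function $V$ of $\eps$, $y$ and the first $m$
partial quotients of $x$, which is continuous in $y$, let
$$ \|V\|_*:=\sum_{b_1,\dots,b_m\geq1}(b_1\cdots b_m)^{-2}\sup_{\eps,y}|V(\eps,b_1,\dots,b_m,y)|. $$

\begin{lemma}\label{lln}
Fix $m$ and a continuous function $\phi$ on the closed unit disc with $\phi(w)=O(|w|^{1/2})$. Let $V$ be as above and convergent for $\|\cdot\|_*$.
Then
$$ \frac1\Lambda\sum_{n_{R'}\leq j<n_R}\phi(\omega v_j^s)V_j-\frac{\E^*V_0}{\gh\Lambda}\int_{\log R'}^{\log R}\phi(\omega\e^{st})\df t\longrightarrow0
 \qquad\text{in }L^1. $$
\end{lemma}

\begin{proof}
By subtraction we may take $R'=1$. By~\eqref{pb} and~\eqref{sums}, both terms have $L^1$ norm
$\ll_m\|V\|_*\sup_w|\phi(w)||w|^{-1/4}$. Hence we may assume that $V$ is fixed, polynomial in $y$, and zero outside a finite set of
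tuples $(b_1,\dots,b_m)$, so that it is admissible. By the Stone--Weierstrass theorem we may also assume
$\phi(w)=|w|^{1/4}w^d\,\overline w^{\,d'}$ with $d,d'\in\Z_{\geq0}$. Then $\phi(\omega v^s)=\phi(\omega)v^{s'}$ with $s':=\Re(s)/4+ds+d'\bar s$.
The pair $(s',\phi(\omega))$ satisfies~\eqref{weights}, and Lemma~\ref{mart} gives the bound $O(\Lambda^{-1/2})$.
\end{proof}

\subsection{The case of finite variance}

Suppose that $\Theta$ is admissible with $A\ll1$ and $N(b)\ll b^{\delta'}$ for a fixed $\delta'<1/2$, and that it converges
pointwise to $\Theta_\infty$. In the stationary case, let
$$ Y_n:=\sum_{j<n}v_j^{s_\infty}(\Theta_\infty)_j-\mu(\Theta_\infty)\int_0^{\log v_n}\e^{s_\infty t}\df t, $$
and define
\begin{equation}\label{defQ}
 Q(z):=\lim_{n\to\infty}\frac1{\gh n}\begin{cases}\E^*\big(\Re(zY_n)^2\big)&\text{if }s_\infty=0,\\ \frac12|z|^2\,\E^*|Y_n|^2&\text{if }s_\infty\neq0.\end{cases}
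\end{equation}

\begin{proposition}\label{clt}
The limit~\eqref{defQ} exists. If $Q=0$, then the $Y_n$ are almost surely bounded by a constant independent of $n$. For bounded $z$, put
$$ U:=\frac{\Re\big(z(S_R(\Theta)-S_{R'}(\Theta))\big)}{\sqrt\Lambda},\qquad \sigma^2:=\frac1\Lambda\int_{\log R'}^{\log R}Q(z\omega\e^{st})\df t. $$
Then $\E\,\e^{iU}=\e^{-\sigma^2/2}+o(1)$ and $\E\,U^2=\sigma^2+o(1)$.
\end{proposition}

\begin{proof}
Fix $m\geq1$. For $j\geq m$, define $D^{(m)}_{j+1}$ by restricting the sum in~\eqref{defD} to $i\geq j-m$, and let $D_{j+1}^{(m)}:=0$ for $j<m$.
These are again martingale differences. Let
$$ U_m:=\Lambda^{-1/2}\sum_{n_{R'}\leq j<n_R}\Re\big(zD^{(m)}_{j+1}\big). $$
By Lemma~\ref{mart}, \eqref{past} and~\eqref{sums},
\begin{equation}\label{trunc}
 \|U-U_m\|_{L^2}\ll\theta^m+\sqrt{m/\Lambda}.
\end{equation}

We can write $D^{(m)}_{j+m+1}=\omega v_j^sW_j$, where $W$ is a function of $\eps$, $y$ and $m+1$ partial quotients, continuous in $y$.
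We have $W\ll_m(b_1\cdots b_{m+1})^{\delta''}$ for a fixed $\delta''<1/2$. The functions $g$ are bounded in $\cB$ and converge pointwise, so they
converge in the $\beta/2$-H\"older norm. By Lemma~\ref{resolvent} with $\beta/2$ in place of $\beta$, the functions $\Psi$ converge uniformly.
By dominated convergence, $|W|^2$ and $W^2$ therefore converge for $\|\cdot\|_*$ to $|W^{(m)}|^2$ and $(W^{(m)})^2$, where $W^{(m)}$ is the function $W$
attached to $(s_\infty,\Theta_\infty)$.

Choose $p>2$ with $p\delta''<1$. By~\eqref{pb} and~\eqref{sums}, $\E\sum_{j<n_R}|\omega v_j^sW_j|^p\ll_m\Lambda$, whence
\begin{equation}\label{max}
 \Lambda^{-1/2}\max_{j<n_R}|\omega v_j^sW_j|\to0\qquad\text{in }L^p.
\end{equation}
We use $2\Re(w)^2=|w|^2+\Re(w^2)$ and Lemma~\ref{lln}. Shifting the index by $m$ changes at most $2m$ terms, which are negligible by~\eqref{max}.
We obtain, in $L^1$,
$$ \frac1\Lambda\sum_{n_{R'}\leq j<n_R}\Re\big(zD^{(m)}_{j+1}\big)^2=\sigma_m^2+o(1),\qquad
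 \sigma_m^2:=\frac1\Lambda\int_{\log R'}^{\log R}Q_m(z\omega\e^{st})\df t, $$
where $Q_m(w):=\gh^{-1}\E^*(\Re(wW^{(m)}_0)^2)$. If $s_\infty\neq0$, then $\int_{\log R'}^{\log R}(\omega\e^{st})^2\df t=O(1)$, and we take
instead $Q_m(w):=(2\gh)^{-1}|w|^2\,\E^*|W^{(m)}_0|^2$. It follows that $\E\,U_m^2=\sigma_m^2+o(1)$.

The martingale central limit theorem~\cite[Theorem~3.2]{HH} implies that the sum of an array of martingale differences is asymptotically normal with
variance $\sigma_*^2$ if the largest difference tends to $0$ in $L^2$ and the sum of the squares tends to $\sigma_*^2$ in probability. Applying it along
subsequences on which $\sigma_m$ converges, we get $\E\,\e^{iU_m}=\e^{-\sigma_m^2/2}+o(1)$. In view of~\eqref{trunc}, it remains to study $Q_m$ as $m\to\infty$.

Consider the stationary case with $s=s_\infty$, $\Theta=\Theta_\infty$ and $\omega=1$. Then $D_{m+1}=W^{(m)}_0$. For $j\geq m$ we have
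$D_{j+1}=D^{(m)}_{j+1}+O(\theta^m)$ by~\eqref{past}. Here $|D_{j+1}^{(m)}|$ has the law of $|D_{m+1}|$, and the same holds without absolute values if $s_\infty=0$.
Hence $(Q_m)$ is a Cauchy sequence. By~\eqref{tele} and~\eqref{past}, $Y_n=\sum_{j<n}D_{j+1}+O(1)$, and so by orthogonality the
limit~\eqref{defQ} exists and equals $\lim Q_m$. Finally, if $Q=0$, then $D_j\to0$ in probability. The comparison above gives $D_{m+1}=O(\theta^m)$
almost surely, and therefore $Y_n=O(1)$.
\end{proof}

\subsection{The case of infinite variance}

\begin{proposition}\label{slt}
Fix $\alpha\in[1,2)$ and assume $\Lambda|\Re(s)|\leq1$. Let $G(\eps,x,y):=\eps\,b^{1/\alpha+\rho}$, where either $\rho=0$ or $\rho=s$. Then, for bounded $z$,
$$ \E\,\e_z\Big(\frac{S_R(G)-S_{R'}(G)}{\Lambda^{1/\alpha}}\Big)
 =\exp\bigg(-\frac{C_\alpha}\Lambda\int_{\log R'}^{\log R}|\Re(z\omega\e^{st})|^\alpha\df t\bigg)+o(1). $$
\end{proposition}

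\begin{proof}
We may assume that $z\to z_\infty$, and we write $\rho_\infty:=\lim\rho$. Fix $\eta\in(0,1)$. We have $|b^\rho|\leq2$ for $b\leq\Lambda$. Hence
$G\1_{b\leq\eta\Lambda}$ is odd and admissible, with $A=0$ and $\|N\|\ll(\eta\Lambda)^{1/\alpha-1/2}$. By Lemma~\ref{mart}, its contribution
to the normalized sum is $O(\eta^{1/\alpha-1/2})$ in $L^2$. We are left with the sum over $n_{R'}\leq j<n_R$ of
$$ X_{j+1}:=\Lambda^{-1/\alpha}\Re(z\omega v_j^sG_j)\1_{b_{j+1}>\eta\Lambda}. $$
Put $w_j:=\omega\Lambda^{i\Im(\rho)}v_j^s$ and
$$ \phi(w):=\int_\eta^\infty\big(\e_{z_\infty}(wu^{1/\alpha+\rho_\infty})-1\big)\frac{\df u}{u^2}. $$
We claim that, uniformly,
\begin{equation}\label{riemann}
 \Lambda\big(\E_j\e^{iX_{j+1}}-1\big)=(1+y_j)\phi(\eps_jw_j)+o(|w_j|^{1/4}).
\end{equation}
Indeed, $p_b(y)=(1+y)b^{-2}(1+O(1/b))$ and $\Lambda^{\Re(\rho)}\to1$. The left-hand side is thus essentially a Riemann sum in $u=b/\Lambda$, and
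it differs from the main term by $o(1)$. Both are $O_\eta(|w_j|^{1/2})$, because $|\e^{it}-1|\leq2|t|^{1/2}$. These two bounds give~\eqref{riemann}.

We apply Lemma~\ref{lln} with $V=(1+y)\1_{\eps=\pm1}$, for which $\E^*(V_0)/\gh=6/\pi^2$. In the result we put back $z$ and $\rho$ in place of their limits, which is allowed by the same two bounds.
We find that, in probability,
$$ \sum_j\big(\E_j\e^{iX_{j+1}}-1\big)=-\frac{12}{\pi^2}\int_\eta^\infty\frac1\Lambda\int_{\log R'}^{\log R}
 \Big(1-\cos\Re\big(z\omega\e^{st}(\Lambda u)^\rho u^{1/\alpha}\big)\Big)\df t\,\frac{\df u}{u^2}+o(1). $$
If $\rho=s$, the factor $(\Lambda u)^\rho$ is a translation of $t$ by $\log(\Lambda u)$. Removing it changes the right-hand side
by $O_\eta(\Lambda^{-1}\log\Lambda)$. By~\eqref{sums}, we may then extend the outer integral to $0$ at the cost of $O(\eta^{2/\alpha-1})$. After the change of variables
$u\mapsto u|\Re(z\omega\e^{st})|^{-\alpha}$, the complete integral is the exponent in the statement.

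We conclude by the method of conditional characteristic functions (see~\cite{Jakubowski}). Let $\Pi:=\prod_j\E_j\e^{iX_{j+1}}$. By~\eqref{riemann} and~\eqref{sums},
the factors are $1+O_\eta(1/\Lambda)$ and $\sum_j|\E_j\e^{iX_{j+1}}-1|\ll_\eta1$. Thus $|\Pi|\gg_\eta1$, and $\Pi-\Pi_0\to0$ in probability, where $\Pi_0$ is the
exponential of the deterministic main term above. Optional stopping gives $\E(\e^{i\sum_jX_{j+1}}/\Pi)=1$, and so
$$ \E\,\e^{i\sum_jX_{j+1}}-\Pi_0=\E\big(\e^{i\sum_jX_{j+1}}(1-\Pi_0/\Pi)\big)\to0. $$
The proposition follows on letting $\eta\to0$.
\end{proof}

\section{Limiting distributions at a fixed denominator}

We now prove Theorems~\ref{gauss} and~\ref{stable} together, with $\alpha$, $\mu$ and $\psi$ as in their statements. In both cases
$h(x)\ll1/|x|$, and the second bound in~\eqref{mild} holds. We write $L:=\log q$.

\subsection{Iteration from both ends}

We expand $x=a/q\in\Omega_q$ as $[0;b_1,\dots,b_r]$ with $r$ odd. Then $\bar x:=\bar a/q=[0;b_r,\dots,b_1]$, where $a\bar a\equiv1\pmod q$.
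We keep the notations $x_j,y_j,v_j,\eps_j$ for $j\leq r$, with $x_r=0$. The denominator $u_j$ of $x_j$ satisfies
\begin{equation}\label{uv}
 q=u_jv_j(1+x_jy_j),\qquad u_j=v_{r-j}(\bar x),\qquad x_j=y_{r-j}(\bar x).
\end{equation}
As in~\cite[Section~2]{BD}, $r$ applications of~\eqref{qmf} give
\begin{equation}\label{iter}
 f(x)=\sum_{j<r}(q/u_j)^kh(\eps_jx_j)+q^kf(-1).
\end{equation}
Let
$$ \Theta^+(\eps,x,y):=(1+xy)^kh(\eps x),\qquad\Theta^-(\eps,x,y):=(b+y)^{-k}h\Big(\frac\eps{b+y}\Big), $$
where $b$ stands for $b_{j+1}$ in $\Theta_j^-$. By~\eqref{uv}, the $j$-th term of~\eqref{iter} can be written in two ways:
\begin{equation}\label{twoways}
 (q/u_j)^kh(\eps_jx_j)=(v_j^k\Theta_j^+)(x)=q^k(v_i^{-k}\Theta_i^-)(\bar x),\qquad i=r-1-j.
\end{equation}
Both $\Theta^+$ and $\Theta^-$ satisfy condition (b) with $A\ll1$, including at rational points. We put $\omega^+:=1/M$, $\omega^-:=q^k/M$ and, for $1\leq R\leq q$,
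$$ S_R^\pm(x):=\omega^\pm\sum_{v_j<R}v_j^{\pm k}\Theta_j^\pm-\mu\,\omega^\pm\int_0^{\log R}\e^{\pm kt}\df t. $$
This is defined for $x\in\Omega_q$ and for irrational $x$. The conditions~\eqref{weights} hold with $(s,\omega)=(\pm k,\omega^\pm)$.

\begin{lemma}\label{leb}
For $1\leq R'\leq R\leq q$ and bounded $z$, we have
$$ \int_0^1\e_z\Big(\frac{S_R^\pm(x)-S_{R'}^\pm(x)}{\Lambda^{1/\alpha}}\Big)\df x
 =\exp\bigg(-\frac1\Lambda\int_{\log R'}^{\log R}\psi(z\omega^\pm\e^{\pm kt})\df t\bigg)+o(1). $$
\end{lemma}

\begin{proof}
Suppose first that $h$ is mild. Then $\Theta^\pm$ is admissible with $N(b)\ll b^{\delta+|\Re(k)|}$, and $\mu(\Theta^\pm)=\mu(h)+O(|k|)$. Since
$|k\omega^\pm\int_0^{\log R}\e^{\pm kt}\df t|\leq2$, we have $S_R^\pm=S_R(\Theta^\pm)+O(1)$.

In the setting of Theorem~\ref{gauss} we apply Proposition~\ref{clt}, and we only need to check that both signs give the same form $Q$.
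By~\eqref{product}, the sum occurring in $Y_n$ for the sign $+$ is
\begin{equation}\label{plus}
 (1+x_0y_0)^{i\tau}\sum_{j<n}(x_0\cdots x_{j-1})^{-i\tau}h_\infty(\eps_jx_j).
\end{equation}
For the sign $-$ it is $\sum_{j<n}(y_1\cdots y_{j+1})^{i\tau}h_\infty(\eps_jy_{j+1})$. Reversing the order of the $y_j$, we see that this has the law
of~\eqref{plus} with the first factor replaced by $(x_0\cdots x_{n-1})^{i\tau}$. Both factors have modulus $1$, and they equal $1$ if $\tau=0$. The other term of $Y_n$ is
bounded if $\tau\neq0$. If $\tau=0$, it corresponds for both signs to $\mu(h_\infty)\log(x_0\cdots x_{n-1})+O(1)$. Hence the two limits~\eqref{defQ} agree.

In the setting of Theorem~\ref{stable}, the sums are linear in $h$. By the first paragraph and Lemma~\ref{mart}, $h_1$ contributes $O(\sqrt\Lambda)=o(\Lambda^{1/\alpha})$ in $L^2$.
For the function $\sgn(x)|x|^{-1/\alpha}$, the differences $\Theta^+-\eps b^{1/\alpha}$ and $\Theta^--\eps b^{1/\alpha-k}$ are odd and admissible, with $A\ll1$ and
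$N(b)\ll b^{|\Re(k)|}$. They are negligible for the same reason, and we conclude by Proposition~\ref{slt} with $cz$ in place of $z$.
\end{proof}

\subsection{The middle of the expansion}

Let $R_1:=\sqrt q\,L^{-1/8}$, $H:=L^{1/8}$ and $K:=L^{1/20}$. For irrational $x'$, let $J_R(x')$ be the open interval of the numbers
$[0;b_1,\dots,b_n+t]$, $0<t<1$, where $n=n_R$ and the $b_j$ are those of $x'$.

\begin{lemma}\label{couple}
Let $x$ be uniform in $\Omega_q$, and let $x':=x+\xi\bmod1$, where $\xi$ is uniform in $[0,H/q]$ and independent of $x$. Then $x'$ has density $O(1)$.
Given $1\leq R\leq R_1$, with probability $1-o(1)$ we have
$$ x\in J_R(x'),\qquad v_{n_R}(x)\leq KR,\qquad S^\pm_R(x)=S^\pm_R(x')+O(1). $$
\end{lemma}

\begin{proof}
By the upper bound sieve~\cite[Theorem~3.6]{MV}, an interval of length $H$ contains $\ll H\prod_{p\mid q,\,p\leq\sqrt H}(1-1/p)$ integers coprime to $q$.
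This is $\ll H\varphi(q)/q$, because
$$ \sum_{p\mid q,\ p>\sqrt H}\frac1p\leq\sum_{\sqrt H<p\leq L}\frac1p+O(1)\ll1. $$
The bound for the density follows. By~\eqref{over} we then have $v_{n_R}(x')\leq KR$ with probability $1-o(1)$. In this case the endpoints of $J_R(x')$ are
fractions of denominator at most $2KR$. The points within $H/q$ of such a fraction have measure $\ll K^2R_1^2H/q=L^{-1/40}$, and so $x\in J_R(x')$ with
probability $1-o(1)$. When this holds, $x$ and $x'$ share their first $n_R$ partial quotients, and the last claim follows from (b).
\end{proof}

Let $\Delta:=\max_{L/3\leq t\leq2L/3}|\e^{kt}|/M$. By monotonicity, $|\e^{kt}|/M\geq\Delta$ on one of the outer thirds of $[0,L]$. Hence
\begin{equation}\label{delta}
 \Delta^\alpha L\ll\Lambda.
\end{equation}

\begin{lemma}\label{middle}
For $x$ uniform in $\Omega_q$, with probability $1-o(1)$ we have
$$ \frac1M\Big(f(x)-\mu\int_0^L\e^{kt}\df t\Big)=S_{R_1}^+(x)+S_{R_1}^-(\bar x)+o(\Lambda^{1/\alpha}). $$
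\end{lemma}

\begin{proof}
By~\eqref{twoways}, the $j$-th term of~\eqref{iter} occurs in $S_{R_1}^+(x)$ if $v_j<R_1$, and in $S_{R_1}^-(\bar x)$ if $u_{j+1}<R_1$. By Lemma~\ref{couple} we may assume
$v_{n_{R_1}}\leq KR_1$. Then no term occurs twice, since~\eqref{uv} would give $q\leq2u_{j+1}v_{j+1}\leq2KR_1^2<q$.

The terms which do not occur satisfy $R_1\leq v_j\leq v_{j+1}\leq q/R_1$. There are $O(\log L)$ of them, and each has $b_{j+1}\leq q/R_1^2=L^{1/4}$ and
$|(q/u_j)^k|\leq\Delta M$. The part of the integral which is not accounted for is $O(\Delta M\log L)$. The total error is therefore
$O(1+\Delta L^{1/4}\log L)$, which is $o(\Lambda^{1/\alpha})$ by~\eqref{delta}, as $\alpha\leq2$.
\end{proof}

\subsection{Proof of Theorems~\ref{gauss} and~\ref{stable}}

We use the following result of Kim and Lee~\cite[Theorem~D]{KL}. It is the case $N=1$ of their statement, with $F^-$ reflected.

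\begin{theorem}[Kim--Lee]\label{KLthm}
Fix $\eta\in(0,1)$. Let $F^+,F^-:\R/\Z\to\CC$, depending on $q$, be bounded by $O(1)$ and have total variation $O(q^{1-\eta})$. Then, for some $\eta'>0$ depending only on $\eta$,
$$ \E_q\big(F^+(x)F^-(\bar x)\big)=\E_q(F^+)\,\E_q(F^-)+O(q^{-\eta'}). $$
\end{theorem}

Fix $\eta\in(0,1/6)$ and let $R_0:=q^{1/2-\eta}$. Since $\psi(w)\ll|w|^\alpha$, the bound~\eqref{delta} gives
\begin{equation}\label{gap}
 \frac1\Lambda\int_{\log R_0}^{L-\log R_0}\psi(z\e^{kt}/M)\df t\ll\eta|z|^\alpha.
\end{equation}
By Lemma~\ref{leb}, the characteristic function of $\Lambda^{-1/\alpha}(S_{R_1}^\pm-S_{R_0}^\pm)$ for the Lebesgue measure is then $1+O(\eta|z|^\alpha)+o(1)$, uniformly on compact sets.
This variable thus tends to $0$ in measure if we take the limit~\eqref{regime} and then let $\eta\to0$. By Lemma~\ref{couple}, the same holds for the uniform measure on $\Omega_q$, which
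is preserved by $x\mapsto\bar x$. By Lemma~\ref{middle}, the left-hand side of~\eqref{main} is therefore
\begin{equation}\label{short}
 \E_q\Big(\e_z\big(\Lambda^{-1/\alpha}S^+_{R_0}(x)\big)\,\e_z\big(\Lambda^{-1/\alpha}S^-_{R_0}(\bar x)\big)\Big),
\end{equation}
up to an error whose upper limit tends to $0$ with $\eta$.

There are $O(K^2R_0^2)=O(q^{1-\eta})$ intervals $J_{R_0}$ with $v_{n_{R_0}}\leq KR_0$, and they are disjoint. On each of them let $F^\pm$ be constant, equal to the value
of $\e_z(\Lambda^{-1/\alpha}S_{R_0}^\pm)$ at one of its irrational points. Let $F^\pm:=0$ elsewhere. By (b), \eqref{over} and Lemma~\ref{couple}, we have
$F^\pm=\e_z(\Lambda^{-1/\alpha}S^\pm_{R_0})+o(1)$ with probability $1-o(1)$, both on $(0,1)$ and on $\Omega_q$. By Theorem~\ref{KLthm}, the
quantity~\eqref{short} is $\E_q(F^+)\E_q(F^-)+o(1)$.

An interval $J\subset(0,1)$ contains $|J|\varphi(q)+O(q^{\eta/2})$ points of $\Omega_q$, and so $\E_q(F^\pm)=\int_0^1F^\pm+o(1)$. We now apply Lemma~\ref{leb} with $R'=1$, and
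change $t$ into $L-t$ in the second factor. We find that~\eqref{short} equals
$$ \exp\bigg(-\frac1\Lambda\Big(\int_0^{\log R_0}+\int_{L-\log R_0}^L\Big)\psi(z\e^{kt}/M)\df t\bigg)+o(1). $$
By~\eqref{gap}, letting $\eta\to0$ proves~\eqref{main}. The estimate is uniform on compact sets because $z$ was an arbitrary bounded sequence.

It remains to prove the last assertion of Theorem~\ref{gauss}. If the function there is bounded, then~\eqref{main} for the constant sequence $f_\infty$ shows that $Q=0$.
Conversely, let $Q=0$ and $x^*=[0;b_1,\dots,b_r]$ with $r$ odd. In the stationary case, the event that $\eps_0=1$ and that $x$ begins with $b_1,\dots,b_r$ has positive probability.
On this event, by (b) and~\eqref{iter}, the sum over $j$ in~\eqref{plus} with $n=r$ is $f_\infty(x^*)+O(1)$, and $\log v_r=\log\den(x^*)+O(1)$. The claim follows, since $Y_r=O(1)$ almost surely by
Proposition~\ref{clt}.\qed

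\begin{remark}
If $|\Re(k)|\log q\to\infty$, then by Lemma~\ref{leb} one of the two factors in~\eqref{short} tends to $1$ in probability, and Theorem~\ref{KLthm} can be dispensed with.
\end{remark}

\subsection{Proof of Corollary~\ref{limits}}

For each $k$ in the sequence we choose $q$ large enough that $q^{-|\Re(k)|}\leq|\Re(k)|$, and that the characteristic function of $\nu_k$ differs by $o(1)$ on the
unit disc from that of $f(x)$, or of $q^{-k}f(x)$, on $\Omega_q$. Then $\Lambda=|\Re(k)|^{-1}$, $L/\Lambda\to\infty$ and $\int_0^L\e^{k't}\df t=-1/k'+O(1)$.
If $\Re(k)<0$, the claim follows directly from~\eqref{main}. If $\Re(k)>0$, we apply~\eqref{main} with $zq^{-i\Im(k)}$ in place of $z$, and change $t$ into $L-t$.\qed

\section{Arithmetic applications}

In both applications the weight is bounded. By passing to subsequences, we may assume that it converges.

\subsection{Cotangent sums}

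\begin{proof}[Proof of Corollary~\ref{cot}]
By the reciprocity formula~\cite[Theorem~4]{BC}, in the form given in~\cite[Section~4.3]{BD}, there is a function $\varrho:\Q\smallsetminus\{0\}\to[0,1]$ such that
$$ \tilde c_a(x):=c_a(x)+\pi^{-1}a\zeta(1-a)\den(x)^k\varrho(x) $$
satisfies~\eqref{qmf} with weight $k=1+a$ and an odd period function $h_a$. By~\cite[Theorem~1]{BC}, for $|\Re(k)|\leq1/4$ and $x>0$ we have
\begin{align*}
 h_a(x)={}&\frac{\zeta(1-a)}{\pi x}-\zeta(-a)\cot\Big(\frac{\pi a}2\Big)x^{-k}-\frac\pi3\zeta(-1-a)x\\
 &+\frac1{\pi i}\int_{(-5/2)}\zeta(w)\zeta(w-a)\Gamma(w)\frac{\cos(\pi a/2)}{\sin(\pi(w-a)/2)}(2\pi x)^{-w}\df w,
\end{align*}
where the sign of the third term is corrected as in~\cite{BD}. The singularity of the second coefficient at $a=-1$ is removable. The integrand decays exponentially,
locally uniformly in $a$, so the last two terms and their derivatives are bounded on $(0,1]$. Hence $h_a(x)-\zeta(1-a)/(\pi x)$ is mild and odd.

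Theorem~\ref{stable} applies to $\tilde c_a$ with $\alpha=1$, $c=\zeta(1-a)/\pi$ and $\mu=0$. Since $\tilde c_a-c_a=O(M)$ on $\Omega_q$, we obtain~\eqref{cotmain}.

If $a\to-1$, then $6\zeta(1-a)/\pi^2\to1$. For real $k$ we have $\int_0^L\e^{kt}\df t=(q^k-1)/k\asymp M\Lambda$, which gives (1). Statement (3) follows from~\eqref{cotmain} by
choosing $q$ as in the proof of Corollary~\ref{limits}. Its case $\vartheta=0$ is (2), where the convergence is uniform because the limit is continuous. Finally, if $k=i\tau\neq0$
is fixed, the mean value of $|\Re(w\e^{i\tau t})|$ is $2|w|/\pi$. The right-hand side of~\eqref{cotmain} then tends to $\e^{-\gamma|z|}$, which is the characteristic function of the density in (4).
\end{proof}

\subsection{Eichler integrals of fractional order}

\begin{proof}[Proof of Corollary~\ref{eichler}]
Let $k:=1-2s$, $w:=(\ell-k)/2$ and $\nu:=w+k-1$, and assume $|\Re(k)|\leq1/2$. For $x\in\Q$ we have
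\begin{equation}\label{mellin}
 f(x):=\int_0^\infty g(x+iy)y^{w-1}\df y=(2\pi)^{-w}\Gamma(w)L(g,x,s).
\end{equation}
This function is $1$-periodic. The substitution $z\mapsto-1/z$ gives, with principal branches,
$$ |x|^{-k}f(-1/x)=\int_x^0g(z)\Big(\frac zx\Big)^\nu\Big(\frac{z-x}i\Big)^{w-1}\frac{\df z}i. $$
We move the path so that it passes through $i\infty$. Since $h(-1/x)=f(-1/x)-|x|^kf(x)$, we find for $\pm x\geq1$
$$ h(-1/x)=\int_0^\infty g(x+iy)\,|x|^k\big((1+iy/x)^\nu-1\big)y^{w-1}\df y-\int_0^\infty g(iy)(\pm iy)^\nu\big(y/|x|\pm i\big)^{w-1}\df y. $$
The second integral is a smooth function of $1/|x|\in[0,1]$. In the first, the factor $|x|^k((1+iy/x)^\nu-1)$ and its derivative in $x$ are $O(y(1+y)^\ell)$.
The bounds $g^{(j)}(x+iy)\ll y^{-\ell/2-j}\e^{-2y}$ for $j=0,1$ then show that the integrand has $\frac12$-H\"older norm $O(y^{-(1+\Re(k))/2}\e^{-y})$ as a function of $x$.
Hence $h$ is bounded and mild, and it is holomorphic in $k$. Theorem~\ref{gauss} applies, and it remains to compute $\mu$ and $Q$.

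As $Q$ depends only on the limit $i\tau$ of the weight, we may compute it along $k=i\tau-1/\Lambda$ with $\Lambda\to\infty$. For such $k$ the integral~\eqref{mellin}
defines a continuous function on $\R$, which satisfies~\eqref{qmf}. Thus $f(x)=\sum_{j\geq0}v_j^k\Theta_j^+$ for irrational $x$. With $\omega=1$ and $R=\exp(\Lambda^2)$ we get
$$ S_R(\Theta^+)=f(x)+\mu(h)/k+O(1). $$
On the other hand, $f$ has only positive frequencies, so that
$$ \int_0^1f=\int_0^1f^2=0,\qquad\int_0^1|f|^2=|(2\pi)^{-w}\Gamma(w)|^2\sum_{n\geq1}\frac{|\lambda(n)|^2}{n^{1+1/\Lambda}}\sim\kappa\rho_g\Lambda, $$
where $\kappa>0$ is the value of $|(2\pi)^{-w}\Gamma(w)|^2$ at $k=i\tau$. If $\tau=0$, Lemma~\ref{mart} gives $\mu(h)\ll\Lambda^{-1/2}$. Hence $\mu(h)$ vanishes at $k=0$, and so
$\mu(h)=O(|k|)$ for all bounded weights in our strip. In particular, the centering in~\eqref{main} is $O(M)$ and can be omitted.

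The second moment in Proposition~\ref{clt} now reads $\frac12\kappa\rho_g|z|^2=\frac12Q(z)$. We insert this in~\eqref{main} and use
$$ \int_0^{\log q}\e^{2\Re(k)t}\df t=\frac12\int_1^{q^2}u^{-2\Re(s)}\df u. $$
The characteristic function of the multiset in the statement therefore tends to $\e^{-|z|^2/4}$, as required.
\end{proof}

\end{document}
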